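# UNIVERSALITY AND BOUNDS IN VERY ANISOTROPIC MULTIPLE SCATTERING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amic, Luck and Nieuwenhuizen solved the half-space problem of radiative transfer in the Fokker–Planck limit of very anisotropic scattering, and suggested that their reduced extrapolation length, 0.718211, is an absolute upper bound. We determine the exact range of validity of their solution. With or without internal reflections, the diffuse reflection of a half-space tends to its Fokker–Planck form if and only if $\langle\Theta^4\rangle/\langle\Theta^2\rangle\to0$, where $\Theta$ is the scattering angle. All other very anisotropic limits are constructed as well. The leading correction to the extrapolation length is derived throughout the Fokker–Planck class. The proposed bound turns out to be false, even inside that class, and the true supremum is $3/4$. It does hold for every phase function confined to a fixed forward cone, and for every mixture of Henyey–Greenstein functions with $g\ge0$. The Henyey–Greenstein limit is proved to be non-universal.

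## 1. INTRODUCTION

Radiation crosses an optically thick sample by diffusion, but it enters and leaves through skin layers where diffusion theory fails. In radiative transfer theory [1–3] these layers are described by the extrapolation length $\tau_0\ell^*$, the angular profile $\tau_1(\mu)$ of the transmitted light, and the bistatic coefficient $\gamma(\mu,\mu')$ of the reflected light. Here $\ell^*$ is the transport mean free path and $\mu$ is the cosine of the angle with the normal. For isotropic scattering without internal reflections, $\tau_0=0.710446$.

Amic, Luck and Nieuwenhuizen [4] treated the opposite regime, $\tau^*=\ell^*/\ell\gg1$, where $\ell$ is the scattering mean free path. They replaced the scattering operator by the Laplacian on the sphere and solved the resulting Fokker–Planck (FP) problem exactly, finding

$$\tau_0=\tau_{\rm FP}=0.71821164. \tag{1.1}$$

Their work leaves three questions open. The first is which phase functions lead to this solution. They asserted a sufficient condition, which covers neither the Lorentzian-squared nor the Henyey–Greenstein (HG) function. The second is the size of the corrections at finite $\tau^*$. The third is their suggestion that (1.1) bounds $\tau_0$ for all phase functions, an expectation echoed in the review [5].

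The scattering operator itself has since become well understood. Pomraning [6] noted that the HG kernel has no FP limit. Börgers and Larsen [7] gave a necessary and sufficient moment condition for the FP approximation, and higher-order approximations are developed in [8]. The HG limit is a fractional diffusion, whose evolution problem is analysed in free space in [9] and in a half-space in [10]. The influence of the tail of the phase function on transmission is studied in [11], and backward peaks have been considered in neutron transport [12]. To our knowledge, these works do not answer the three questions. The skin layer contains arbitrarily small angular scales, as the law $\tau_1\sim\mu^{3/2}$ of [4] shows, so an expansion of the operator does not control it.

Our results involve the parameter

$$\eta=\frac{\langle(1-\cos\Theta)^2\rangle}{\langle1-\cos\Theta\rangle}, \tag{1.2}$$

where brackets denote averages over one scattering event.

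(i) For any Fresnel coefficient, the reflection operator of a half-space converges to the FP one if and only if $\eta\to0$. The condition of [7] is therefore exactly the condition for universality of the skin layer. The possible very anisotropic limits are parametrised by the probability measures on $[-1,1]$.

(ii) Without internal reflections, $\tau_0-\tau_{\rm FP}$ is given up to $o(\eta)$ by one universal function of the scattering angle, eq. (4.10). For narrow phase functions this reduces to $\tau_0\approx\tau_{\rm FP}-K\eta$. We obtain $K$ as an exact series and prove that it is positive.

(iii) Without internal reflections, the supremum of $\tau_0$ is $3/4$, and $\tau_{\rm FP}$ is exceeded at arbitrarily small $\eta$. On the other hand, there is an angle $\Theta_0>0$ such that $\tau_0<\tau_{\rm FP}$ whenever scattering is confined to $\Theta\le\Theta_0$. We also have $\tau_0<0.7181$ on a class containing all HG functions with $0\le g<1$, and $\tau_0<0.7174$ in their limit $g\to1$.

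The only numerical input is the published value (1.1). Section 2 solves the half-space problem in operator form. Sections 3, 4 and 5 establish (i), (ii) and (iii), and section 6 discusses what remains open. Two estimates are proved in the appendices.

## 2. GENERALITIES ON THE HALF-SPACE PROBLEM

As in [4], we consider conservative scattering of scalar waves and intensities averaged over the azimuth. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

### 2.1. The transport measure

Set $x=\cos\Theta$. With the phase function $p$, normalised by $\int p\,dx/2=1$, we associate the probability measure

$$d\nu(x)=\tau^*(1-x)\,p\,\frac{dx}2,\qquad \tau^*=\frac1{\langle1-x\rangle}. \tag{2.1}$$

Then $\eta=\int(1-x)\,d\nu$. In terms of the depth $t=z/\ell^*$, the transfer equation is

$$\mu\,\partial_tI=-LI,\qquad LP_k=\lambda_kP_k,\qquad \lambda_k=\int\frac{1-P_k(x)}{1-x}\,d\nu(x), \tag{2.2}$$

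where the $P_k$ are the Legendre polynomials. We have $\lambda_0=0$ and $\lambda_1=1$. The integrand equals $\Lambda_k/2$ at $x=1$, with $\Lambda_k=k(k+1)$.

Eq. (2.2) makes sense for every probability measure $\nu$ on $[-1,1]$. The point mass $\delta_1$ gives the FP operator $L=-\Delta/2$, with $\Delta=\partial_\mu(1-\mu^2)\partial_\mu$. The condition $\eta\to0$ is equivalent to the weak convergence $\nu\to\delta_1$.

In this section we assume $\eta<2$, which only excludes $\nu=\delta_{-1}$. Appendix A shows that

$$\lambda_k\ge\frac{\Lambda_k}{8(1+\eta\Lambda_k)}\times\begin{cases}1&(k\text{ odd}),\\2-\eta&(k\text{ even}).\end{cases} \tag{2.3}$$

In particular the $\lambda_k$ with $k\ge1$ are bounded away from zero.

### 2.2. Impedance of the half-space

We follow the approach of Beals [13], which uses the dissipation as a scalar product. The new point is that our estimates are uniform in $\nu$.

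For functions on $0<\mu<1$ we write

$$\langle f|g\rangle=\int_0^1fg\,d\mu,\qquad (f,g)=\int_0^1\mu fg\,d\mu,\qquad \|f\|^2=(f,f).$$

Let $\mathcal H$ be the Hilbert space with norm $\|\cdot\|$, and $\mathcal H_0$ the subspace $(1,f)=0$. The functions $\pi_k=\sqrt{2k+1}\,P_k$ with even $k$ form an orthonormal basis for $\langle\cdot|\cdot\rangle$, and those with odd $k$ form another. Let $L_e$ and $L_o$ be the operators with eigenvalues $\lambda_k$ in these two bases.

A solution $\psi(t,\pm\mu)=e\pm o$ of (2.2) obeys

$$\mu e'=-L_oo,\qquad \mu o'=-L_ee, \tag{2.4}$$

where primes denote $t$-derivatives. The components $k=0,1$ of (2.4) show that $(1,o)$ is constant and that $(\mu,e)$ is linear in $t$. After subtracting a combination of the solutions $1$ and $t-\mu$, we may thus assume

$$(1,o)=0,\qquad(\mu,e)=0. \tag{2.5}$$

Let $a_k$ be the components of $e$ and $o$ on the $\pi_k$, and set $b_k=\sqrt{\lambda_k}\,a_k$ for $k\ge2$. The remaining equations are

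$$Jb'=-b,\qquad J_{k,k+1}=J_{k+1,k}=\frac{k+1}{\sqrt{(2k+1)(2k+3)\lambda_k\lambda_{k+1}}}, \tag{2.6}$$

all other elements of $J$ being zero. A *skin-layer solution* is a solution of (2.4), (2.5) with finite dissipation $\int_0^\infty|b|^2dt$. As usual, the physical solutions are sums of a skin-layer solution and a combination of $1$ and $t-\mu$.

The matrix $J$ is bounded and symmetric. Its kernel is trivial. Indeed $Jb=0$ means that $\mu\sum_{k\ge2}a_k\pi_k$ is affine on $(-1,1)$, which forces this square-integrable sum to be constant, hence zero. Therefore $U={\rm sign}\,J$ is unitary, and the skin-layer solutions are

$$b(t)=e^{-t/|J|}b(0),\qquad Ub=b.$$

Both $J$ and $U$ exchange the even and odd parts $b_e$, $b_o$ of $b$. Hence $b_o=Ub_e$, and

$$2\int_0^\infty|b_e|^2dt=2\int_0^\infty|b_o|^2dt=\big(b_e\cdot|J|b_e\big)_{t=0}=\big(b_o\cdot|J|b_o\big)_{t=0}. \tag{2.7}$$

Moreover, for any $e$ and any $o\in\mathcal H_0$ with square-summable coefficients $b_k$,

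$$b_o\cdot Jb_e=(o,e). \tag{2.8}$$

Appendix A proves, under the normalisation (2.5), that

$$\|o\|^2\le\sqrt{20}\;b_o\cdot|J|b_o,\qquad \|e\|^2\le\frac{C}{\sqrt{2-\eta}}\;b_e\cdot|J|b_e. \tag{2.9}$$

Reverse inequalities follow by taking $b_o=Ub_e$ in (2.8). For instance $b_e\cdot|J|b_e=(o,e)\le\|o\|\,\|e\|$, and (2.9) then gives $b_e\cdot|J|b_e\le\sqrt{20}\,\|e\|^2$. The odd form is treated in the same way.

Both forms are thus equivalent to the norm of $\mathcal H$, up to constants in the even case. Since even polynomials are dense in $\mathcal H$, the formula $(e,Ze)=b_e\cdot|J|b_e$ defines a bounded symmetric operator $Z$, which we call the *impedance*. It satisfies

$$Z1=0,\qquad c\sqrt{2-\eta}\le Z\le\sqrt{20}\quad\text{on }\mathcal H_0. \tag{2.10}$$

By (2.8), the condition $b_o=Ub_e$ is the same as

$$o=Ze. \tag{2.11}$$

Consequently $(o,Z^{-1}o)=b_o\cdot|J|b_o$ on $\mathcal H_0$. Every $e\in\mathcal H$ with $(\mu,e)=0$ is the even boundary value of a unique skin-layer solution, which is continuous in $t\ge0$ with values in $\mathcal H$.

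### 2.3. Observables in the presence of internal reflections

Let $R(\mu)$ be the Fresnel reflection coefficient, and let $\beta=(1-R)/(1+R)$. We only need $0\le\beta\le1$, with $\beta$ not almost everywhere zero. By (2.10), $Z+\beta$ then has a bounded inverse.

The Milne solution is $I=t-\mu+\tau_0+\psi$, with $I(0,\mu)=R(\mu)I(0,-\mu)$ for $\mu>0$. If $E$ is its even part at $t=0$, its odd part there is $ZE-\mu$. The boundary condition becomes $(Z+\beta)E=\mu$. Using (2.5), and $\tau_1(\mu)=3\mu I(0,-\mu)$ in the normalisation of [4], we get

$$\tau_0=3\big(\mu,(Z+\beta)^{-1}\mu\big),\qquad \frac{\tau_1(\mu)}\mu=3(1+\beta)(Z+\beta)^{-1}\mu. \tag{2.12}$$

If instead an intensity $f$ is injected, so that $I(0,\mu)=f+RI(0,-\mu)$, the bounded solution has outgoing intensity $I(0,-\mu)=\mathcal Rf$, where

$$\mathcal R=\tfrac12(1+\beta)(Z+\beta)^{-1}(1+\beta)-\tfrac12(1+\beta). \tag{2.13}$$

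The kernel of this *reflection operator* with respect to $d\mu'$ is $\gamma(\mu,\mu')/(2\mu)$.

### 2.4. Variational bounds

For $R=0$, eq. (2.12) is equivalent to two principles of the classical even-parity and odd-parity type [14]:

$$\frac{\tau_0}3=\max_{E\in\mathcal H}\big[2(\mu,E)-\|E\|^2-(E,ZE)\big]=\min_{o\in\mathcal H_0}\big[\|\mu-o\|^2+(o,Z^{-1}o)\big]. \tag{2.14}$$

The extrema are reached at $E=(1+Z)^{-1}\mu$ and $o=ZE$.

Any path $b(t)$ obeys $-\frac d{dt}\,b\cdot|J|b\le|b|^2+|Jb'|^2$. For trial paths $e(t)$ and $o(t)\in\mathcal H_0$ decaying at infinity, this gives

$$\begin{aligned}\big(e(0),Ze(0)\big)&\le\int_0^\infty\big[\langle e|L_ee\rangle+\langle\mu e'|L_o^{-1}\mu e'\rangle\big]dt,\\ \big(o(0),Z^{-1}o(0)\big)&\le\int_0^\infty\big[\langle o|L_oo\rangle+\langle\mu o'|L_e^{-1}\mu o'\rangle\big]dt,\end{aligned} \tag{2.15}$$

where the inverses act on the components $k\ge2$.

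## 3. THE UNIVERSALITY CLASS

### 3.1. Continuity with respect to the transport measure

Let $\nu_n\to\nu$ weakly, with $\nu\ne\delta_{-1}$. Every $\lambda_k$ converges, and by (2.3) the matrices $J_n$ are uniformly bounded for large $n$. Hence $J_n\to J$ strongly, and so $|J_n|\to|J|$ strongly.

It follows that the forms of $Z_n$ and $Z_n^{-1}$ converge on even and odd polynomials, respectively. By (2.10), both sequences then converge weakly on $\mathcal H_0$. For $f\in\mathcal H_0$ and $g_n=(Z_n-Z)f$ we find

$$\frac{\|g_n\|^2}{\sqrt{20}}\le(g_n,Z_n^{-1}g_n)=(f,Z_nf)-2(f,Zf)+(Zf,Z_n^{-1}Zf)\to0.$$

Thus

$$Z_n\to Z\quad\text{strongly}. \tag{3.1}$$

The inverses $(Z_n+\beta)^{-1}$ are uniformly bounded, so they also converge strongly. By (2.12) and (2.13), $\tau_0$ converges, $\tau_1(\mu)/\mu$ converges in $\mathcal H$, and $\mathcal R$ converges strongly.

Eq. (3.1) extends to $\nu=\delta_{-1}$ with the convention $Z=0$. In that case each even $\lambda_k$ tends to $0$, while the odd ones stay above $1/20$. For an even polynomial $e$ we get $(e,Z_ne)\le|b_e|\,|J_nb_e|\to0$. The bound $0\le Z_n\le\sqrt{20}$ then gives $Z_n\to0$ strongly.

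Every sequence of measures has a convergent subsequence. Conversely, every $\nu$ is the limit of smooth phase functions with $\tau^*\to\infty$. To see this, note that $\tau^*=\int d\nu/(1-x)$. It suffices to approximate $\nu$ by a smooth density vanishing near $x=1$, and to move a mass $\epsilon$ to a distance of order $\epsilon^2$ from that point. The very anisotropic limits are therefore exactly the impedances $Z$ of the probability measures on $[-1,1]$.

### 3.2. A necessary and sufficient condition

If $\eta\to0$, section 3.1 shows that $\tau_0$, $\tau_1$ and $\mathcal R$ tend to their FP values. For the converse we first recover the eigenvalues from the impedance. Inverse results of this kind are known for finite Legendre expansions [15].

Let $j\ge2$ be even and $k\ge3$ odd. The equivalence of (2.11) with $b_o=Ub_e$ gives

$$\langle\pi_k|Z\pi_j\rangle=U_{jk}\sqrt{\lambda_j/\lambda_k},\qquad\langle\pi_j|Z^{-1}\pi_k\rangle=U_{jk}\sqrt{\lambda_k/\lambda_j}. \tag{3.2}$$

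So $Z$ determines $\lambda_k/\lambda_j$ whenever $U_{jk}\neq0$. Now

$$U=\frac2\pi\int_0^\infty{\rm Re}\,(J-i\omega)^{-1}d\omega,\qquad (J-i\omega)^{-1}_{k+1,k}=-J_{k,k+1}\,G_k\,\tilde G_{k+1}.$$

Here $G_k$ is the diagonal element of the resolvent at site $k$, and $\tilde G_{k+1}$ is the first diagonal element of the resolvent of $J$ restricted to the sites $\ge k+1$. A Jacobi matrix with zero diagonal has even spectral measures at every site, so each of these two factors is $i$ times a positive number. Hence $U_{k,k+1}>0$, and $Z$ determines all ratios $\lambda_k/\lambda_2$ with $k\ge2$.

If $Z=Z_{\rm FP}$, we must have $\lambda_3=2\lambda_2$ and $\lambda_4=\frac{10}3\lambda_2$. From (2.2),

$$\tfrac{10}3\lambda_2-\lambda_4=\tfrac{35}8\int(1+x)(1-x^2)\,d\nu.$$

Thus $\nu$ is carried by $x=\pm1$. Then $\lambda_3-2\lambda_2=\nu(\{-1\})$, and so $\nu=\delta_1$.

Suppose finally that $\mathcal R_n\to\mathcal R_{\rm FP}$, even weakly. By (2.13), $(Z_n+\beta)^{-1}\to(Z_{\rm FP}+\beta)^{-1}$ weakly, and these operators are uniformly bounded. Along any subsequence with $\nu_n\to\nu$, eq. (3.1) gives

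$$f=(Z_n+\beta)^{-1}(Z_n+\beta)f\longrightarrow(Z_{\rm FP}+\beta)^{-1}(Z+\beta)f.$$

Hence $Z=Z_{\rm FP}$ and $\nu=\delta_1$. We have proved, for any Fresnel coefficient,

$$\mathcal R\to\mathcal R_{\rm FP}\quad\Longleftrightarrow\quad\eta\to0\quad\Longleftrightarrow\quad\langle\Theta^4\rangle/\langle\Theta^2\rangle\to0. \tag{3.3}$$

### 3.3. Examples

The scaling phase functions with a finite second moment, considered in [4], have $\nu\to\delta_1$ and are universal. Consider next

$$p\propto(1-x+\delta^2)^{-1-\alpha/2},\qquad\delta\to0.$$

The case $\alpha=2$ is the Lorentzian-squared function. It has $\eta\approx1/|\ln\delta|$, so it is universal too. For $0<\alpha<2$, the measure $\nu$ tends to a density proportional to $(1-x)^{-\alpha/2}$, and $\eta\to2(2-\alpha)/(4-\alpha)$. These limits exist but are not the FP one. The HG function is the case $\alpha=1$, with $\lambda_k=(1-g^k)/(1-g)\to k$ and $\eta\to2/3$.

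## 4. LEADING CORRECTION TO THE FOKKER–PLANCK SOLUTION

From now on $R=0$.

### 4.1. The Fokker–Planck skin layer

With $y=t/2$, the FP problem is $\mu\partial_yI=\Delta I$, where $I=2y-\mu+\tau_{\rm FP}+\psi$ and $I(0,\mu)=0$ for $\mu>0$. The matrix $J$ is compact in this case, so that

$$\psi=-\sum_{n\ge1}c_n\phi_n(\mu)e^{-\sigma_ny},\qquad\Delta\phi_n=-\sigma_n\mu\phi_n,\qquad\int_{-1}^1\mu\phi_m\phi_n\,d\mu=N_n\delta_{mn}. \tag{4.1}$$

The $\sigma_n>0$ are the eigenvalues studied in [4]. We have $N_n>0$, and by (2.5) each $\phi_n$ is orthogonal to $\mu$ and $\mu^2$ on $(-1,1)$.

Let $w_s$ be the solution of $\Delta w=s\mu w$ on $(0,1)$ which is regular at $\mu=1$ and has $w_s(0)=1$. For $s\ge0$, the maximum principle shows that $w_s$ is positive and non-increasing in both $\mu$ and $s$. We normalise $\phi_n(0)=1$, so that $\phi_n(-\mu)=w_{\sigma_n}(\mu)$ for $\mu>0$. Projecting $I(0,\cdot)$ on $\phi_n$ gives

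$$c_n=\frac{B(\sigma_n)}{N_n},\qquad B(s)=\int_0^1\mu\,I(0,-\mu)\,w_s(\mu)\,d\mu. \tag{4.2}$$

On the incoming side $\mu>0$ the initial value vanishes. The Laplace transform of $I$ in $y$ is therefore $A(s)w_s(\mu)$, where $A$ is the transform of $I(y,0)$.

The symmetry of $\Delta$ shows that $\int_{-1}^1\mu\,I(y_1,-\mu)\,I(y_1+y,\mu)\,d\mu$ does not depend on $y_1$. It equals $4y/3$, as is seen by letting $y_1\to\infty$. Setting $y_1=0$ and taking the Laplace transform, we obtain

$$A(s)B(s)=\frac4{3s^2}\qquad(s>0). \tag{4.3}$$

This is a form of the factorisation (4.49), (4.51) of [4]. Flux conservation gives $B(0)=2/3$, and $B$ cannot vanish by (4.3). Hence $A$, $B$ and all the $c_n$ are positive.

We shall also use the outgoing profile $F(\mu)=-\psi(0,-\mu)=\sum c_nw_{\sigma_n}(\mu)$. Since $\psi(0,\mu)=\mu-\tau_{\rm FP}$ for $\mu>0$, eq. (2.5) gives

$$\int_0^1\mu F\,d\mu=\frac{\tau_{\rm FP}}2-\frac13,\qquad\int_0^1\mu^2F\,d\mu=\frac14-\frac{\tau_{\rm FP}}3. \tag{4.4}$$

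### 4.2. The first-order formula

Let $e$, $o$ and $a_k$ refer to the solution (4.1), and let $D_k=\Lambda_k\int_0^\infty a_k^2\,dy$ be the dissipation in the mode $k\ge2$. By (2.7), at $y=0$,

$$2\sum_{k\text{ even}}D_k=2\sum_{k\text{ odd}}D_k=(e,Z_{\rm FP}e)=(o,Z_{\rm FP}^{-1}o). \tag{4.5}$$

Despite the singularity of $\psi$ at $y=\mu=0$, Appendix B proves that

$$\sum_kD_k\Lambda_k<\infty. \tag{4.6}$$

For a general measure $\nu$, set

$$r_k=\frac{2\lambda_k}{\Lambda_k}=\int r_k(x)\,d\nu(x),\qquad r_k(x)=\frac{2(1-P_k(x))}{\Lambda_k(1-x)}.$$

We use the FP solution as a trial path in (2.15), starting at $t_0>0$ and letting $t_0\to0$. Because of (2.4), this gives

$$(e,Ze)\le\sum_{\rm even}D_kr_k+\sum_{\rm odd}\frac{D_k}{r_k},\qquad(o,Z^{-1}o)\le\sum_{\rm odd}D_kr_k+\sum_{\rm even}\frac{D_k}{r_k}.$$

Insert $E=\tau_{\rm FP}+e$ and $o$, which are the FP extremisers, into the two principles (2.14). With (4.5) and $1/r-1=(1-r)+(1-r)^2/r$, we find

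$$-3\sum_{\rm odd}D_k\frac{(1-r_k)^2}{r_k}\le\tau_0-\tau_{\rm FP}+\int h\,d\nu\le3\sum_{\rm even}D_k\frac{(1-r_k)^2}{r_k}, \tag{4.7}$$

where

$$h(x)=3\sum_{k\ge2}(-1)^kD_k\big(r_k(x)-1\big). \tag{4.8}$$

On $[-1,1]$, $|P_k''|\le P_k''(1)=\Lambda_k(\Lambda_k-2)/8$. Taylor's formula thus gives

$$0\le1-r_k(x)\le\min\big(1,\Lambda_k(1-x)/8\big). \tag{4.9}$$

For $\eta\le1$, eq. (2.3) gives $1/r_k\le4(1+\eta\Lambda_k)$. Both sides of (4.7) are therefore bounded in absolute value by $24\eta\sum_kD_k\Lambda_k\min(1,\eta\Lambda_k)$. By (4.6) and dominated convergence,

$$\tau_0=\tau_{\rm FP}-\int_{-1}^1h(x)\,d\nu(x)+o(\eta). \tag{4.10}$$

The remainder is uniform over all phase functions, whatever their tails. The function $h$ depends only on the FP solution. By (4.6) and (4.9), $h(x)/(1-x)$ is continuous on $[-1,1]$, so the correction is $O(\eta)$.

### 4.3. Narrow phase functions

As $x\to1$ we have $r_k(x)\approx1-(\Lambda_k-2)(1-x)/8$. Using (4.5), we get $h(x)/(1-x)\to K$, with

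$$K=-\frac38\sum_k(-1)^kD_k\Lambda_k=\frac38\int_0^\infty dy\int_0^1\mu^2\,\partial_y\psi(y,\mu)\,\partial_y\psi(y,-\mu)\,d\mu. \tag{4.11}$$

The second form follows from $\Delta e=\mu\partial_yo$ and $\Delta o=\mu\partial_ye$.

For $\mu>0$, the Laplace transform of $\partial_y\psi(y,\mu)$ is $sA(s)w_s-2/s$, while

$$\partial_y\psi(y,-\mu)=\sum_nc_n\sigma_nw_{\sigma_n}e^{-\sigma_ny}.$$

This series converges in $L^2(\mu^2d\mu\,dy)$, by Appendix B. Term-by-term integration gives

$$K=\frac38\sum_n\int_0^1\mu^2\big[c_n\sigma_n^2A(\sigma_n)\,w_{\sigma_n}^2-2c_nw_{\sigma_n}\big]d\mu.$$

By (4.2) and (4.3), $c_n\sigma_n^2A(\sigma_n)=4/(3N_n)$. The second term is summed by (4.4). We arrive at

$$K=\frac12\sum_{n\ge1}\frac1{N_n}\int_0^1\mu^2w_{\sigma_n}^2\,d\mu-\frac{3-4\tau_{\rm FP}}{16}. \tag{4.12}$$

The sign of $K$ can be found without computing any eigenfunction. The Cauchy–Schwarz inequality gives

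$$F(\mu)^2\le\Big(\sum_nc_n^2N_n\Big)\sum_n\frac{w_{\sigma_n}(\mu)^2}{N_n},$$

and

$$\sum_nc_n^2N_n=\int_{-1}^1\mu\,\psi(0,\mu)^2d\mu\le\int_0^1\mu(\mu-\tau_{\rm FP})^2d\mu.$$

Also $\int_0^1\mu^2F^2d\mu\ge\big(\int_0^1\mu F\,d\mu\big)^2$. With (4.4) and (1.1), we obtain

$$K\ge\frac{(\tau_{\rm FP}/2-1/3)^2}{2\,(1/4-2\tau_{\rm FP}/3+\tau_{\rm FP}^2/2)}-\frac{3-4\tau_{\rm FP}}{16}=0.011410\ldots-0.007947\ldots>0.0034. \tag{4.13}$$

If $\langle(1-x)^3\rangle\ll\langle(1-x)^2\rangle$, the probability measure $(1-x)\,d\nu/\eta$ concentrates at $x=1$. Eq. (4.10) then becomes

$$\tau_0=\tau_{\rm FP}-K\,\frac{\langle\Theta^4\rangle}{2\langle\Theta^2\rangle}\,\big(1+o(1)\big). \tag{4.14}$$

For instance, $p\propto e^{\kappa\cos\Theta}$ gives $\tau_0=\tau_{\rm FP}-2K/\tau^*+o(1/\tau^*)$.

## 5. BOUNDS ON THE EXTRAPOLATION LENGTH

### 5.1. The absolute upper bound

The choices $E=2/3$ and $o=0$ in (2.14) give the elementary variational estimates $2/3\le\tau_0\le3/4$. The upper one is never attained by a phase function, because

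$$\tfrac34-\tau_0=3\big(\mu,Z(1+Z)^{-1}\mu\big)>0$$

by (2.10). This difference tends to zero as $\nu\to\delta_{-1}$, by section 3.1. That measure, like any other, is a limit of smooth phase functions with $\tau^*\to\infty$. Hence

$$\sup\tau_0=\tfrac34, \tag{5.1}$$

even among phase functions with $\langle\cos\Theta\rangle$ arbitrarily close to one. This disproves the bound suggested in [4].

The bound already fails inside the FP class. We have $r_k(-1)=0$ for even $k$, and $r_k(-1)=2/\Lambda_k$ for odd $k$. With (4.5), this gives

$$h(-1)=-6\sum_{k\text{ odd}}D_k/\Lambda_k<0.$$

For $\nu=(1-\epsilon)\delta_1+\epsilon\delta_{-1}$, eq. (4.10) reads $\tau_0=\tau_{\rm FP}+\epsilon|h(-1)|+o(\epsilon)$. By continuity, there are smooth phase functions with arbitrarily small $\eta$ and $\tau_0>\tau_{\rm FP}$. They consist of a narrow forward peak and a very weak backward lobe.

### 5.2. Scattering confined to a forward cone

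Since $K>0$, we can choose $\Theta_0>0$ with two properties. First, $h(x)\ge K(1-x)/2$ for $x\ge\cos\Theta_0$. Second, the remainder in (4.10) is at most $K\eta/4$ in absolute value for $\eta\le1-\cos\Theta_0$. Every phase function supported in $\Theta\le\Theta_0$ then obeys

$$\tau_0\le\tau_{\rm FP}-K\eta/4<\tau_{\rm FP}. \tag{5.2}$$

The number $\tau_{\rm FP}$ is thus the least upper bound for this class.

### 5.3. Henyey–Greenstein scattering

Consider the phase functions such that

$$1\le\frac{\lambda_{k+1}}{\lambda_k}\le\frac{k+1}k\qquad(2\le k\le7). \tag{5.3}$$

These conditions are linear in $p$. They hold for $\lambda_k\propto1-g^k$ with $0\le g<1$, and hence for all mixtures of such HG functions.

We use the trial path $o(t)=e^{-t}\big[u+(1-2t)v\big]$, with

$$u=27P_3-10P_5+4P_7,\qquad v=-3P_3-4P_5+3P_7.$$

Its boundary value is $o(0)=24P_3-14P_5+7P_7$, for which

$$(\mu,o(0))=\frac{2081}{1920},\qquad\|o(0)\|^2=47.4127\ldots$$

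The functions $e^{-t}$ and $(1-2t)e^{-t}$ are orthogonal on $t>0$, and each has squared norm $1/2$. We have $o'=-e^{-t}\big[(u+2v)+(1-2t)v\big]$, and

$$\mu(u+2v)=9P_2+\tfrac{42}{11}P_4-\tfrac{170}{33}P_6+\tfrac{16}3P_8,\qquad\mu v=-\tfrac97P_2-\tfrac{272}{77}P_4-\tfrac{43}{55}P_6+\tfrac85P_8.$$

Applying (2.15), and optimising over a rescaling of $t$, we get

$$\big(o(0),Z^{-1}o(0)\big)\le\sqrt Q,\qquad Q=\sum_{k=3,5,7}\ \sum_{j=2,4,6,8}X_kY_j\,\frac{\lambda_k}{\lambda_j}.$$

The coefficients are

$$X_3=\tfrac{738}7,\qquad X_5=\tfrac{116}{11},\qquad X_7=\tfrac53,$$

$$Y_2=16.5306\ldots,\qquad Y_4=3.0063\ldots,\qquad Y_6=2.0884\ldots,\qquad Y_8=1.8237\ldots$$

Optimising the amplitude of $o(0)$ in (2.14) now gives

$$\tau_0\le\frac34-\frac{3\,(2081/1920)^2}{47.413+\sqrt Q}. \tag{5.4}$$

Under (5.3), $\lambda_k/\lambda_j\le\max(1,k/j)$. The terms $k=3,5,7$ then contribute less than $3343.7$, $516.8$ and $112.4$ to $Q$, so that $Q<3973$. In the limit $\lambda_k=k$ we have $Q<3652$. Therefore

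$$\tau_0<0.7181\ \text{ in the class (5.3)},\qquad\lim_{g\to1}\tau_0^{\rm HG}<0.7174. \tag{5.5}$$

Both bounds lie below $\tau_{\rm FP}$.

## 6. DISCUSSION

The condition $\ell^*\gg\ell$ does not select a single skin layer. It leaves a whole probability measure free, namely the distribution of scattering angles weighted by $1-\cos\Theta$. The solution of [4] corresponds to one point of this family. Eq. (3.3) says exactly when that point is reached, and eq. (4.10) gives the approach to it.

The two cases left undecided in [4] behave differently. Lorentzian-squared scattering is universal, with a correction to $\tau_0$ of order at most $1/\ln\tau^*$. Henyey–Greenstein scattering is not universal. By (5.5) and the sum rule $\tau_0=\frac12\int_0^1\mu\,\tau_1\,d\mu$, its limiting transmission profile differs from the FP one. The small discrepancy between HG data and the FP solution noted in [4] therefore need not be a numerical artefact.

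Three limitations should be stated.

(i) The angular distributions are shown to converge in mean square, and the reflection operator strongly. Pointwise values such as $\tau_1(1)$ and $\gamma(1,1)$ are not covered.

(ii) The angle $\Theta_0$ is not explicit. We have not determined the sign of $h$ at intermediate angles.

(iii) The bound $\tau_0\le\tau_{\rm FP}$ is disproved in general and proved for the classes of sections 5.2 and 5.3. We do not know whether it holds for every phase function that decreases with $\Theta$.

## Appendix A. Uniform bounds on the impedance

This appendix proves (2.3) and (2.9). Set

$$q(x,\Lambda)=\frac\Lambda{1+(1-x)\Lambda},\qquad\Phi(\Lambda)=\int q(x,\Lambda)\,d\nu(x).$$

We use the bound $1-P_k\le\min(2,\Lambda_k(1-x)/2)$ and Martin's inequality [16],

$$|P_k(x)|\le\big[1+\Lambda_k(1-x^2)\big]^{-1/4}.$$

Since $1-(1+s)^{-1/4}\ge s/(4+4s)$ for $s\ge0$, they give

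$$\frac{1+x}8\,q(x,\Lambda_k)\le\frac{1-P_k(x)}{1-x}\le\frac52\,q(x,\Lambda_k). \tag{A.1}$$

For odd $k$ the factor $1+x$ can be dropped. This is clear for $x\ge0$. For $x<0$, either $\Lambda_k(1-|x|)\le2$, and then $P_k(x)\le0$, or else $|P_k(x)|\le3^{-1/4}$. In both cases $1-P_k>1/8$, while $q\le1/(1-x)$.

Both $1+x$ and $q$ increase with $x$, so Chebyshev's integral inequality applies to (A.1). We obtain

$$\lambda_k\le\tfrac52\Phi(\Lambda_k),\qquad\lambda_k\ge\tfrac18\Phi(\Lambda_k)\ \ (k\text{ odd}),\qquad\lambda_k\ge\tfrac{2-\eta}8\Phi(\Lambda_k)\ \ (k\text{ even}). \tag{A.2}$$

Jensen's inequality gives $\Phi(\Lambda)\ge\Lambda/(1+\eta\Lambda)$, whence (2.3).

Let $\Phi_e$ and $\Phi_o$ be the operators with eigenvalues $\Phi(\Lambda_k)$ in the even and odd bases. In either basis, for $x<1$,

$$\langle f|q(x,-\Delta)f\rangle=\min_g\left[\int_0^1(1-\mu^2)(\partial_\mu g)^2d\mu+\frac{\langle f-g|f-g\rangle}{1-x}\right]. \tag{A.3}$$

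The value $g(0)$ is free in the even case and zero in the odd case. At $x=1$ one takes $g=f$. Hence $\Phi_e\le\Phi_o$, and (A.2) gives $L_e\le20L_o$ as quadratic forms on $(0,1)$.

Take a skin-layer solution whose initial vector lies in a spectral subspace $|J|\ge\delta>0$. It is smooth and decays exponentially in $t$. By (2.4) and (2.7),

$$\|o(0)\|^2=2\int_0^\infty\langle o|L_ee\rangle\,dt\le2\left(20\int_0^\infty\langle o|L_oo\rangle\,dt\int_0^\infty\langle e|L_ee\rangle\,dt\right)^{1/2}=\sqrt{20}\;b_o\cdot|J|b_o.$$

For the even part we adapt a device from the theory of indefinite Sturm–Liouville problems [13, 17]. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi(0)=1$, and $\chi=0$ for $\mu\ge1/4$. Define

$$Sf(\mu)=\chi(\mu)f(2\mu),\qquad S^*f(\mu)=\tfrac14\chi(\mu/2)f(\mu/2),\qquad T=(1-S^*)(1-S).$$

The operators $S$ and $S^*$ are adjoint in $\mathcal H$, with norm at most $1/2$. Hence $T\ge1/4$. Moreover $T$ is bounded for the norms $\langle f|f\rangle$ and $\langle f|f\rangle+\int(1-\mu^2)(\partial_\mu f)^2d\mu$, and $Tf(0)=0$.

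If $g$ is the even minimiser in (A.3) for $f=e$, then $\langle g|g\rangle\le\langle e|e\rangle$, and $Tg$ is admissible in the odd problem for $f=Te$. Integrating over $\nu$, we get

$$\langle Te|\Phi_oTe\rangle\le C\,\langle e|(1+\Phi_e)e\rangle.$$

Condition (2.5) makes $a_0$ a fixed multiple of $a_2$, and $\Phi(\Lambda_k)\ge2/5$ for $k\ge1$. So $\langle e|e\rangle\le C\langle e|\Phi_ee\rangle$, and (A.2) yields

$$\langle Te|L_oTe\rangle\le\frac C{2-\eta}\,\langle e|L_ee\rangle.$$

As before, (2.4), (2.7) and the Cauchy–Schwarz inequality give

$$\tfrac14\|e(0)\|^2\le\big(Te(0),e(0)\big)=2\int_0^\infty\langle Te|L_oo\rangle\,dt\le\frac C{\sqrt{2-\eta}}\;b_e\cdot|J|b_e.$$

Since $J$ has no kernel, the even parts and the odd parts of the initial vectors used here are dense among square-summable sequences of their parity. This proves (2.9).

## Appendix B. Angular regularity of the Fokker–Planck skin layer

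We have $\sum_kD_k\Lambda_k=\frac12\int_0^\infty dy\int_{-1}^1\mu^2(\partial_y\psi)^2d\mu$. To prove (4.6), we bound this integral on each half range. In this appendix primes denote $\mu$-derivatives, and $\mu$-integrals run over $(0,1)$.

We start with estimates on $w_s$. For ${\rm Re}\,s\ge0$, set

$$\mathcal E=\int(1-\mu^2)|w_s'|^2d\mu,\qquad\mathcal M=\int\mu|w_s|^2d\mu.$$

For any $g$ with $g(0)=1$, the equation for $w_s$ gives

$$-w_s'(0)=\int\big[(1-\mu^2)w_s'g'+s\mu w_sg\big]d\mu. \tag{B.1}$$

The choice $g=\bar w_s$ shows that $\mathcal E+|s|\mathcal M\le\sqrt2\,|w_s'(0)|$. The choice $g=\max(0,1-|s|^{1/3}\mu)$ shows that $|w_s'(0)|^2\le C|s|^{1/3}(\mathcal E+|s|\mathcal M)$ for $|s|\ge1$. Hence

$$\mathcal E+|s|\mathcal M\le C|s|^{1/3}\qquad(|s|\ge1). \tag{B.2}$$

The bound on $\mathcal E$ keeps $|w_s|$ bounded for $\mu\le|s|^{-1/3}/2$. Using the bound on $\mathcal M$ beyond that point, we get $\int|w_s|^2d\mu\le C|s|^{-1/3}$.

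Multiplying the equation for $w_s$ by $\mu\bar w_s$ gives

$$s\int\mu^2|w_s|^2d\mu+\int\mu(1-\mu^2)|w_s'|^2d\mu=-\int(1-\mu^2)w_s'\bar w_s\,d\mu.$$

The right side is bounded, by the preceding estimates. The second term on the left is non-negative and ${\rm Re}\,s\ge0$. Since $w_s$ is analytic in $s$ on the closed half-plane, we conclude that

$$\int\mu^2|w_s|^2d\mu\le\frac C{1+|s|}\qquad({\rm Re}\,s\ge0). \tag{B.3}$$

For large real $s$, the bound on $\mathcal M$ forces the decreasing function $w_s$ to drop below $1/2$ before $\mu=Cs^{-1/3}$. Therefore

$$\mathcal E(s)\ge c\,s^{1/3}. \tag{B.4}$$

We turn to the coefficients $c_n$. By (4.1), $sA(s)=2/s+\tau_{\rm FP}-\sum_nc_ns/(s+\sigma_n)$. This is positive for all $s>0$, so $c_\infty=\tau_{\rm FP}-\sum_nc_n\ge0$. Put $m(s)=c_\infty+\sum_{\sigma_n\ge s}c_n$. Then

$$sA(s)=\frac2s+c_\infty+\sum_n\frac{c_n\sigma_n}{s+\sigma_n}\ge\frac{m(s)}2,$$

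$$I(0,-\mu)=\mu+c_\infty+\sum_nc_n\big(1-w_{\sigma_n}(\mu)\big)\ge m(s)\big(1-w_s(\mu)\big).$$

Taking $g=1$ and $g=w_s$ in (B.1) shows that $s\int\mu w_s(1-w_s)\,d\mu=\mathcal E(s)$. Hence $sB(s)\ge m(s)\mathcal E(s)$, and (4.3) gives $m(s)^2\mathcal E(s)\le8/3$. By (B.4),

$$c_\infty=0,\qquad\sum_{\sigma_n\ge s}c_n=O(s^{-1/6}). \tag{B.5}$$

On the outgoing side, (B.3) shows that the term $c_n\sigma_nw_{\sigma_n}e^{-\sigma_ny}$ has norm at most $Cc_n$ in $L^2(\mu^2d\mu\,dy)$. The series therefore converges in that space.

On the incoming side, the Laplace transform of $\partial_y\psi$ is

$$sA(s)w_s-\frac2s=\frac{2(w_s-1)}s+\sum_n\frac{c_n\sigma_n}{s+\sigma_n}\,w_s.$$

Consider the Hardy space of the half-plane ${\rm Re}\,s>0$ with values in $L^2(\mu^2d\mu)$. The first term belongs to it, by (B.3) and analyticity at $s=0$. By (B.3) again, the $n$-th term has squared norm at most

$$Cc_n^2\int_{-\infty}^\infty\frac{\sigma_n^2\,d\omega}{(\sigma_n^2+\omega^2)(1+|\omega|)}\le Cc_n^2\ln(2+\sigma_n).$$

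These norms are summable by (B.5). The Paley–Wiener theorem shows that $\mu\,\partial_y\psi$ is square integrable for $\mu>0$, which completes the proof of (4.6).

## REFERENCES

[1] S. Chandrasekhar, *Radiative Transfer* (Dover, New York, 1960).

[2] H.C. van de Hulst, *Multiple Light Scattering* (Academic, New York, 1980).

[3] M.V. Maslennikov, *The Milne Problem with Anisotropic Scattering*, Proc. Steklov Inst. Math. **97** (1968).

[4] E. Amic, J.M. Luck, and Th.M. Nieuwenhuizen, J. Phys. A **29**, 4915 (1996); arXiv:cond-mat/9608093.

[5] M.C.W. van Rossum and Th.M. Nieuwenhuizen, Rev. Mod. Phys. **71**, 313 (1999).

[6] G.C. Pomraning, Math. Models Methods Appl. Sci. **2**, 21 (1992).

[7] C. Börgers and E.W. Larsen, Trans. Am. Nucl. Soc. **71** (1994); Med. Phys. **23**, 1749 (1996).

[8] C.L. Leakeas and E.W. Larsen, Nucl. Sci. Eng. **137**, 236 (2001).

[9] R. Alonso and W. Sun, *The radiative transfer equation in the forward-peaked regime*, arXiv:1411.0163.

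[10] R. Alonso and E. Cuba, *Radiative transfer with long-range interactions in the half-space*, arXiv:1910.01207.

[11] V.V. Marinyuk and S.V. Sheberstov, *Effect of the single-scattering phase function on light transmission through disordered media with large inhomogeneities* (2017).

[12] M.Ç. Güleçyüz and A. Kaşkaş, Turk. J. Phys. **22**, 461 (1998).

[13] R. Beals, J. Funct. Anal. **34**, 1 (1979); J. Differential Equations **56**, 391 (1985).

[14] V.S. Vladimirov, Trudy Mat. Inst. Steklov **61** (1961).

[15] N.J. McCormick, J. Math. Phys. **20**, 1504 (1979).

[16] A. Martin, Phys. Rev. **129**, 1432 (1963).

[17] B. Ćurgus, Integral Equations Operator Theory **8**, 462 (1985).
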